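\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs,fullpage}
\usepackage[T1]{fontenc}

\newcommand{\cd}{\mathfrak d}
\newcommand{\cg}{\mathfrak g}
\newcommand{\tcg}{\tilde{\mathfrak g}}
\newcommand{\G}{\mathscr G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\unit}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Jacobi--Lie T-plurality with arbitrary warping factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jacobi--Lie T-plurality with spectators can be modified by a warping factor $f(\omega)$. Petr and Hlavat\'y asked whether constants and $\gamma e^{\omega}$ are the only factors that lead to solutions of Supergravity Equations. We show that every smooth nowhere vanishing $f$ does, and that the plurality maps solutions to solutions for every $f$. The reason is that a Jacobi--Lie model on a $2D$-dimensional Leibniz algebra is locally a Poisson--Lie model on a $(2D-2)$-dimensional Drinfel'd double, with $\omega$ as an additional spectator. It also follows that Jacobi--Lie T-plurality is a symmetry of the classical sigma model. Finally, an arbitrary $f$ is possible only if $d\omega$ is null. Otherwise $f$ is real analytic and, for given spectator data, depends on finitely many parameters.
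\end{abstract}

\tableofcontents

\section{Introduction}

A sigma model with metric $\cG$, Kalb--Ramond field $\cB$ and dilaton $\Phi$ is conformally invariant at one loop if these fields obey the Supergravity (SUGRA) Equations \cite{CFMP}
\begin{align}
0&=R_{\mu\nu}-\tfrac14H_{\mu\rho\sigma}H_\nu{}^{\rho\sigma}+2\nabla_\mu\nabla_\nu\Phi,\label{bG}\\
0&=-\tfrac12\nabla^\rho H_{\rho\mu\nu}+\nabla^\rho\Phi\,H_{\rho\mu\nu},\label{bB}\\
0&=R-\tfrac1{12}H_{\rho\sigma\tau}H^{\rho\sigma\tau}+4\nabla_\mu\nabla^\mu\Phi-4\nabla_\mu\Phi\nabla^\mu\Phi,\label{bP}
\end{align}
where $H=d\cB$. Known solutions can be turned into new ones by Abelian T-duality \cite{Bu} and by Poisson--Lie T-duality and plurality \cite{KS,vU}. The Poisson--Lie transformations are canonical \cite{Sf,HS}. They are also compatible with the (generalized) SUGRA equations, including the case with spectators \cite{SV,Sa}.

Jacobi--Lie T-duality was proposed in \cite{RS}. Fern\'andez-Melgarejo and Sakatani \cite{FMS} based it on Leibniz algebras DD$^+$ and showed that it is a symmetry of Double Field Theory. Their backgrounds contain a scale factor $e^{-2\omega}$, and they reported that this factor causes difficulty in showing covariance of the sigma model equations of motion. Low-dimensional models were studied in \cite{HP1,HP2}.

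Petr and Hlavat\'y \cite{PH} multiplied the spectator part of the inverse vielbein by a warping factor $f(\omega)$. The standard construction corresponds to constant $f$. For $f=\gamma e^\omega$ they found solutions of \eqref{bG}--\eqref{bP} and checked in examples that the plural backgrounds are solutions too. They left open whether any other $f$ is suitable.

The goal of this paper is to answer that question. We work with algebras DD$^+$ of any dimension with $Z^a=0$, which are those whose backgrounds do not depend on dual coordinates. We prove the following.
\begin{itemize}
\item[(A)] For any $f$, Jacobi--Lie T-plurality is locally Poisson--Lie T-plurality with one more spectator, up to a change of coordinates and a gauge transformation of $\cB$.
\item[(B)] For any $f$, it maps solutions of the SUGRA equations to solutions of the (generalized) SUGRA equations.
\item[(C)] For any $f$, and also without spectators, it locally maps classical solutions of the sigma model to classical solutions.
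\item[(D)] Solutions of \eqref{bG}--\eqref{bP} exist for every algebra and every $f$. For all algebras tabulated in \cite{PH} but one, we obtain them in four dimensions with Lorentzian signature.
\item[(E)] If $d\omega$ is not null, then $f$ is real analytic and, for given spectator data, is fixed by $D+2$ numbers.
\end{itemize}
The main new step is a change of frame that gives (A). Once it is made, (B) and (C) follow by arguments familiar from the Poisson--Lie case \cite{Sf,SV}.

The paper is organized as follows. Section \ref{sec:alg} associates a Drinfel'd double to an algebra DD$^+$. Statements (A)--(C) are derived in Section \ref{sec:models}, and (D), (E) in Section \ref{sec:adm}. Section \ref{sec:ex} contains examples, and the Appendix treats the low-dimensional algebras. All fields are smooth.

\section{Leibniz algebras DD$^+$ and their reduced doubles}\label{sec:alg}

An algebra DD$^+$ \cite{FMS} is a $2D$-dimensional space $\cd=\cg\oplus\tcg$ with a product obeying
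$$\xi\circ(\zeta\circ\eta)=(\xi\circ\zeta)\circ\eta+\zeta\circ(\xi\circ\eta)$$
and with a symmetric form for which the Lie subalgebras $\cg$, $\tcg$ are isotropic. For $Z^a=0$ and bases with $\la T_a,T^b\ra=\delta_a^b$ we have
\begin{equation}\label{prod}
T_a\circ T_b=f_{ab}{}^cT_c,\quad T^a\circ T^b=f_c{}^{ab}T^c,\quad
T_a\circ T^b=f_a{}^{bc}T_c-f_{ac}{}^bT^c+2Z_aT^b .
\end{equation}
The element $Z=Z_aT^a\in\tcg$ enters the identities
\begin{equation}\label{ax}
\xi\circ\zeta+\zeta\circ\xi=2\la\xi,\zeta\ra Z,\qquad
\la\xi\circ\zeta,\eta\ra+\la\zeta,\xi\circ\eta\ra=2\la Z,\xi\ra\la\zeta,\eta\ra .
\end{equation}
We assume $Z\neq0$, since otherwise $\cd$ is a Drinfel'd double. The decomposition is of Type 1 if $f_b{}^{ba}=0$. A plurality is a passage to another decomposition $\cd=\hat\cg\oplus\bar\cg$ with $Z\in\bar\cg$.

The Leibniz identity gives $(\xi\circ\zeta+\zeta\circ\xi)\circ\eta=0$. Using \eqref{ax} we then obtain, in this order,
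\begin{equation}\label{Zid}
Z\circ\xi=0,\qquad\la Z,Z\ra=0,\qquad\xi\circ Z=2\la Z,\xi\ra Z,\qquad\la Z,\xi\circ\zeta\ra=0 .
\end{equation}
Hence $Z^\perp$ is a subalgebra and $\R Z$ is an ideal in it. On the quotient
$$\cd_0=Z^\perp/\R Z$$
the right-hand sides of \eqref{ax} vanish, so $\cd_0$ is a Lie algebra with a nondegenerate invariant form. Its subalgebras $\cg_0=\cg\cap Z^\perp$ and $\tcg_0=\tcg/\R Z$ are isotropic and complementary. Thus $(\cd_0,\cg_0,\tcg_0)$ is a Manin triple. We call $\cd_0$ the \emph{reduced double}. It does not depend on the decomposition of $\cd$.

Fix a null vector $K\in\cd$ with $\la K,Z\ra=1$, identify $\cd_0$ with $\{K,Z\}^\perp$, and put
$$L\xi=K\circ\xi .$$
By \eqref{ax} and \eqref{Zid}, $LK=0$, $LZ=2Z$, and $L-1$ is antisymmetric. Therefore $L$ preserves $\cd_0$. Extend the Lie bracket $[\cdot,\cdot]_0$ of $\cd_0$ to $\cd=\R K\oplus\cd_0\oplus\R Z$ by declaring $K$ and $Z$ central. Then
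\begin{equation}\label{split}
\xi\circ\zeta=[\xi,\zeta]_0+\la Z,\xi\ra L\zeta-\la Z,\zeta\ra L\xi+\la L\xi,\zeta\ra Z .
\end{equation}
If one of the arguments is $K$ or $Z$, this follows directly from \eqref{ax} and \eqref{Zid}. For $\xi,\zeta\in\cd_0$ it states that the $Z$-component of $\xi\circ\zeta$ is $\la\xi\circ\zeta,K\ra=-\la\zeta,\xi\circ K\ra=\la L\xi,\zeta\ra$. Formula \eqref{split} is a conformal analogue of the double extension of Medina and Revoy \cite{MR}.

Since $L$ is a derivation of $\circ$ preserving the three summands of $\cd$, we have
\begin{equation}\label{expL}
[e^{tL}\xi,e^{tL}\zeta]_0=e^{tL}[\xi,\zeta]_0,\qquad\la e^{tL}\xi,e^{tL}\zeta\ra=e^{2t}\la\xi,\zeta\ra .
\end{equation}

\section{Jacobi--Lie models and plurality for arbitrary warping}\label{sec:models}

\subsection{Warped Jacobi--Lie models}

On sums of vector fields and one-forms we use the pairing and the Dorfman bracket
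$$\la X+\kappa,Y+\lambda\ra=\kappa(Y)+\lambda(X),\qquad[X+\kappa,Y+\lambda]=[X,Y]+\mathcal L_X\lambda-\iota_Yd\kappa .$$
Let $A\cdot h$ denote the derivative of a function $h$ along the vector part of $A$. Then $[A,B]+[B,A]=d\la A,B\ra$ and
\begin{equation}\label{leib}
[hA,kB]=hk[A,B]+h(A\cdot k)B-k(B\cdot h)A+k\la A,B\ra\,dh .
\end{equation}

Let $\G$ be the simply connected group of $\cg$. We denote its left-invariant vector fields and forms by $v_a,l^a$ and the right-invariant ones by $e_a,r^a$. The function $\omega$ is defined by $d\omega=Z_al^a$ and vanishes at the unit element. The product $\circ$ integrates to an action $\triangleright$ of $\G$ on $\cd$. The frame fields of \cite[Eqs.\ (2.24)--(2.26)]{FMS} are
\begin{equation}\label{U}
U(\xi)=w^av_a+w_al^a,\qquad w=w^aT_a+w_aT^a=g^{-1}\triangleright\xi .
\end{equation}
Explicitly, $U(T_a)=e_a$ and $U(T^a)=-\pi^{ab}e_b+e^{-2\omega}r^a$ with an antisymmetric matrix $\pi(g)$. They satisfy
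\begin{equation}\label{Ualg}
[U(\xi),U(\zeta)]=-U(\xi\circ\zeta),\qquad\la U(\xi),U(\zeta)\ra=e^{-2\omega}\la\xi,\zeta\ra .
\end{equation}

The warped model of \cite{PH} with $S$ spectators $y^\alpha$ is given by a nowhere vanishing function $f(\omega)$ and a matrix $E_0(y)$ with invertible symmetric part. Its background is
\begin{equation}\label{model}
\cF=\cG+\cB=\Lambda\,E_0(\unit+\Pi E_0)^{-1}\Lambda^T,\quad
\Lambda=\begin{pmatrix}f^{-1}\unit_S&0\\0&e^{-\omega}r_m{}^a\end{pmatrix},\quad
\Pi=\begin{pmatrix}0&0\\0&\pi\end{pmatrix}.
\end{equation}
For invertible $E_0$ the middle factor equals $(E_0^{-1}+\Pi)^{-1}$. Throughout Section \ref{sec:models} we allow, more generally, $E_0=E_0(y,\omega)$.

We need a description of \eqref{model} that does not refer to a basis of $\cd$. Let $\V$ be the orthogonal sum of $\cd$ and a $2S$-dimensional space with basis $P_\alpha,P^\alpha$, whose only nonzero pairings are $\la P_\alpha,P^\beta\ra=\delta_\alpha^\beta$. The generalized vielbein is the pointwise isometry
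$$\cE(P_\alpha)=f\,\partial_\alpha,\qquad\cE(P^\alpha)=f^{-1}dy^\alpha,\qquad\cE(\xi)=e^\omega U(\xi)\quad(\xi\in\cd).$$
Let $V\subset\V$ be the graph of $E_0$, viewed as a map from the span of $P_\alpha,T_a$ to the span of $P^\alpha,T^a$. In the vielbein $\Lambda$, the section $\cE(X+E_0X)$ has vector part $(\unit+\Pi E_0)X$ and form part $E_0X$. So \eqref{model} says that
\begin{equation}\label{Vplus}
V_+:=\{Y+\cF(\cdot,Y)\}=\cE(V).
\end{equation}

The plural model is $\hat V_+=\hat\cE(V)$, where $\hat\cE$ is built from the decomposition $\hat\cg\oplus\bar\cg$ while $V$ and $f$ are kept. In bases related by $\hat T_A=C_A{}^BT_B$ this is the usual rule $\hat\cH=C\cH C^T$ for the generalized metric. As in \cite{PH}, the plural background $\hat\cF$ exists where $\hat V_+$ is a graph over the tangent bundle, and we work on that domain.

\subsection{Reduction to Poisson--Lie T-plurality}\label{sec:red}

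The symmetric part of the first equation in \eqref{Ualg} reads $d(e^{-2\omega})=-2U(Z)$. Pairing it with $U(\xi)$ we get
\begin{equation}\label{UZ}
U(Z)=e^{-2\omega}d\omega,\qquad U(\xi)\cdot\omega=\la Z,\xi\ra .
\end{equation}
For $\cd$-valued functions $\xi(\omega),\zeta(\omega)$, the rule \eqref{leib} therefore gives
$$[U(\xi),U(\zeta)]=U\big(-\xi\circ\zeta+\la Z,\xi\ra\zeta'-\la Z,\zeta\ra\xi'+\la\xi',\zeta\ra Z\big).$$
If $\xi'=L\xi$ and $\zeta'=L\zeta$, the right-hand side is $-U([\xi,\zeta]_0)$ by \eqref{split}. This leads us to the new frame
\begin{equation}\label{W}
W(P_\alpha)=\partial_\alpha,\qquad W(P^\alpha)=dy^\alpha,\qquad W(\xi)=U(e^{\omega L}\xi)\quad(\xi\in\cd).
\end{equation}
Extend $[\cdot,\cdot]_0$ to $\V$ with $P_\alpha,P^\alpha$ central, and write
$$s^i=(y^\alpha,\omega),\qquad P^i=(P^\alpha,Z).$$
Using \eqref{expL} and \eqref{UZ} we find, for constant $\xi,\zeta\in\V$,
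\begin{equation}\label{Walg}
[W(\xi),W(\zeta)]=-W([\xi,\zeta]_0),\qquad\la W(\xi),W(\zeta)\ra=\la\xi,\zeta\ra,\qquad W(P^i)=ds^i .
\end{equation}
The scale factor has disappeared and the frame closes on a Lie algebra. The model \eqref{Vplus} becomes
\begin{equation}\label{Vf}
V_+=W(V_f(s)),\qquad V_f=O_fV,\qquad O_f=\diag\big(f\,\unit_S,\ f^{-1}\unit_S,\ e^{\omega(1-L)}\big),
\end{equation}
where $O_f$ is an isometry of $\V$. We have not assumed $K\in\cg$, so the same $K$ can be used for all decompositions. Then the relations \eqref{Walg} and the subspace $V_f(s)$ are common to all plural models.

It remains to identify $W$ with the Poisson--Lie frame. Write $W(K)=k+\kappa$. By \eqref{Walg}, $k\cdot\omega=1$ and $\kappa(k)=0$. The level set $\omega=0$ is the subgroup $\G_0$ with Lie algebra $\cg_0$. Transporting coordinates $z$ from $\G_0$ by the flow of $k$, we get local coordinates $(\omega,z)$ in which $k=\partial_\omega$ and $\kappa=\kappa_j(\omega,z)dz^j$. The one-form
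$$\lambda=\Big(\int_0^\omega\kappa_j(t,z)\,dt\Big)dz^j$$
satisfies $\iota_kd\lambda=\kappa$. The gauge transformation $\cB\to\cB+d\lambda$ subtracts $\iota_Xd\lambda$ from a section with vector part $X$. It preserves \eqref{Walg} and turns $W(K)$ into $\partial_\omega$.

After this transformation the sections $W(\xi)$, $\xi\in\cd_0$, are orthogonal to $\partial_\omega$ and $d\omega$ and commute with $\partial_\omega$. So they have only $z$-components, and these do not depend on $\omega$. We can compute them at $\omega=0$, where $d\lambda=d\omega\wedge\kappa$. There they are just $U(\xi)$ with the $d\omega$ term dropped.

For $g\in\G_0$ the map $g^{-1}\triangleright$ preserves $Z$ and $Z^\perp$ and induces $\mathrm{Ad}_{g^{-1}}$ on $\cd_0$. Dropping $d\omega=Z_al^a$ in \eqref{U} means taking $w$ modulo $Z$. Hence $W(\xi)$ is given by \eqref{U} written for the Manin triple $(\cd_0,\cg_0,\tcg_0)$, which is the Poisson--Lie frame. We have proved:

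\medskip\noindent
\textbf{(A)} \emph{Near the unit element, and up to a gauge transformation of $\cB$, the model \eqref{model} is the Poisson--Lie model of $(\cd_0,\cg_0,\tcg_0)$ with spectators $(y^\alpha,\omega)$ and spectator-dependent data $V_f$. Jacobi--Lie plural models have the same $\cd_0$ and the same $V_f$, so they are Poisson--Lie plural.}
\medskip

If $\cd_0$ is Abelian, the Poisson--Lie frame is $\partial/\partial z^j,\,dz^j$, and the plurality is a constant $O(D-1,D-1)$ transformation. The Appendix shows that this covers all examples of \cite{PH}.

\subsection{Dilaton and Supergravity Equations}

Let $F=F_aT^a\in\tcg$ be orthogonal to $\cd\circ\cd$. Then $F_al^a$ is closed, and we define $\varphi_F$ by $2d\varphi_F=F_al^a$. From \eqref{U},
\begin{equation}\label{flux}
2\,U(\xi)\cdot\varphi_F=\la F,g^{-1}\triangleright\xi\ra=\la F,\xi\ra ,
\end{equation}
so $F$ is the constant flux of \cite{FMS}. We consider dilatons of the form
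\begin{equation}\label{dil}
\mu:=e^{-2\Phi}\sqrt{|\det\cG|}=e^{-2\chi(y,\omega)}\,e^{-2\varphi_F}\,|\det l_m{}^a|
\end{equation}
with an arbitrary function $\chi$. This includes the constant-flux ansatz of \cite{FMS} and the examples of \cite{PH}.

We use the following form of the field equations \cite[Secs.\ 2--4]{SV}. Let $\dv A$ be the divergence of the vector part of $A$ with respect to the density $\mu$. Let $A_p$ and $A_{\bar p}$ be frames of $V_+$ and $V_-=V_+^\perp$ with constant pairings. These pairings are used to raise indices, and subscripts $\pm$ denote projections to $V_\pm$. Put $c_{pqr}=\la A_p,[A_q,A_r]\ra$, and similarly for barred indices. Then \eqref{bG}--\eqref{bP} are equivalent to
\begin{align}
\dv[A_{\bar q},A_p]_+-A_{\bar q}\cdot\dv A_p-\tr_{V_+}\big[[\,\cdot\,,A_{\bar q}]_-,A_p\big]_+&=0,\label{Ric}\\
(\dv A^p)(\dv A_p)+2A^p\cdot\dv A_p-\tfrac16c_{pqr}c^{pqr}-\tfrac12c_{pq\bar r}c^{pq\bar r}&=0.\label{Sc}
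\end{align}
More generally, let $\dv$ be any linear operator with $\dv(hA)=h\dv A+A\cdot h$ and
\begin{equation}\label{comp}
\dv[A_p,A_{\bar q}]-A_p\cdot\dv A_{\bar q}+A_{\bar q}\cdot\dv A_p=0 .
\end{equation}
Then \eqref{Ric} and \eqref{Sc} are the generalized SUGRA equations. Condition \eqref{comp} holds automatically when $\dv$ comes from a density.

We first compute divergences with respect to $|\det l|$. We have $v_b\cdot w=-T_b\circ w$ and $\dv_lv_c=f_{bc}{}^b$. With \eqref{prod} this gives
$$\dv_lU(\xi)=-w^cf_{bc}{}^b-w_cf_b{}^{cb}+w^cf_{bc}{}^b=f_b{}^{bc}w_c ,$$
which vanishes for Type 1. The factor $e^{\omega L}$ in \eqref{W} adds the term $\la Z,Le^{\omega L}\xi\ra$, which is zero by \eqref{Zid}. Also $\la F,e^{\omega L}\xi\ra=\la F,\xi\ra$.

Now take a function $h(s)$ and $\V$-valued functions $\xi(s),\zeta(s)$. For a Type 1 model with dilaton \eqref{dil}, equations \eqref{leib}, \eqref{Walg} and \eqref{flux} yield
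\begin{align}
W(\xi)\cdot h&=\la P^i,\xi\ra\,\partial_ih,\label{r1}\\
[W(\xi),W(\zeta)]&=W\big(-[\xi,\zeta]_0+\la P^i,\xi\ra\partial_i\zeta-\la P^i,\zeta\ra\partial_i\xi+\la\partial_i\xi,\zeta\ra P^i\big),\label{r2}\\
\dv W(\xi)&=\la P^i,\partial_i\xi-2\xi\,\partial_i\chi\ra-\la F,\xi\ra .\label{r3}
\end{align}
Formulas \eqref{r1} and \eqref{r2} hold in every plural model. There we define $\dv$ on the frame $\hat W$ by \eqref{r3} and extend it by the Leibniz rule. If the plural decomposition is of Type 1 and $F\in\bar\cg$, the computation above shows that this $\dv$ comes from the density \eqref{dil} of the plural model.

Choose bases $\xi_p(s)$ of $V_f(s)$ and $\xi_{\bar p}(s)$ of $V_f(s)^\perp$ with constant pairings, and set $A_p=W(\xi_p)$, $A_{\bar p}=W(\xi_{\bar p})$. By \eqref{r1}--\eqref{r3}, the left-hand sides of \eqref{Ric}--\eqref{comp} are functions of $s$ alone. They are computed from $\V$, $[\cdot,\cdot]_0$, $P^i$, $V_f$, $\chi$ and $F$, none of which refers to the decomposition. So they vanish in the plural model for the same values of $s$ as in the initial one.

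\medskip\noindent
\textbf{(B)} \emph{Let a Type 1 model \eqref{model} with any warping factor and with dilaton \eqref{dil} solve \eqref{bG}--\eqref{bP}. Then every plural model solves the generalized SUGRA equations. If the plural decomposition is of Type 1 and $F\in\bar\cg$, it solves \eqref{bG}--\eqref{bP}, and its dilaton is \eqref{dil} with the same $\chi$ and $F$.}
\medskip

The argument extends to Ramond--Ramond fields. In the flux formulation \cite[Sec.\ 4.1]{GMNP} they form a spinor $\Psi$ referred to the frame $A_p,A_{\bar p}$. It contributes a bilinear term to \eqref{Ric} and obeys an algebraic self-duality condition. Its Dirac equation involves only frame derivatives, the functions $c$ and the divergences of the frame. If $\Psi=\Psi(y,\omega)$, all of these are again common to the plural models.

\subsection{Equations of motion of the sigma model}

Let $X(\tau,\sigma)$ be the string coordinates, spectators included, and let $p$ be their momenta. Define the $\V$-valued current $J$ by
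$$W(J)=\partial_\sigma X+p .$$
The Hamiltonian density is half the square of $\partial_\sigma X+p$ in the generalized metric. By \eqref{Vf} it equals
$$\mathsf h(s,J)=\tfrac12\la J,I\ra,\qquad I=\mathcal R(s)J,$$
where $\mathcal R(s)$ is $+1$ on $V_f(s)$ and $-1$ on $V_f(s)^\perp$.

Put $J_\xi=\int\la J,\xi(\sigma)\ra d\sigma$. The canonical brackets of such currents reproduce minus the Dorfman bracket, with a central term given by the pairing \cite{AS}. By \eqref{Walg},
\begin{equation}\label{PB}
\{J_\xi,J_\zeta\}=J_{[\xi,\zeta]_0}+\int\la\xi,\partial_\sigma\zeta\ra d\sigma,\quad
\{s^i(\sigma),J_\xi\}=\la P^i,\xi(\sigma)\ra,\quad\{s^i,s^j\}=0 .
\end{equation}
Every classical solution therefore satisfies the closed system
\begin{equation}\label{eom}
\partial_\tau J-\partial_\sigma I-[I,J]_0=-\frac{\partial\mathsf h}{\partial s^i}P^i,\qquad
\partial_\tau s^i=\la P^i,I\ra,\qquad\partial_\sigma s^i=\la P^i,J\ra .
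\end{equation}

Conversely, take a solution $(s,J)$ of \eqref{eom} and any plural model. Let $k_\xi$ be the vector part of $\hat W(\xi)$, so that $[k_\xi,k_\zeta]=-k_{[\xi,\zeta]_0}$ and $k_{P^i}=0$. Consider the equations
$$\partial_\sigma\hat X=k_J(\hat X),\qquad\partial_\tau\hat X=k_I(\hat X).$$
Their Frobenius condition is $k_{\partial_\tau J-\partial_\sigma I-[I,J]_0}=0$, which holds by \eqref{eom}. Solve them locally, starting from a point where $(y,\hat\omega)$ has the prescribed value $s$. By \eqref{eom}, $(y,\hat\omega)=s$ along the whole solution.

Let $\hat p$ be the form part of $\hat W(J)$. The configuration $(\hat X,\hat p)$ has current $J$, and both $\hat X$ and $J$ evolve according to Hamilton's equations of the plural model. So does $\hat p$, because it is a function of $\hat X$ and $J$.

\medskip\noindent
\textbf{(C)} \emph{For any $S\geq0$ and any $f$, Jacobi--Lie plural models have the same Poisson algebra \eqref{PB}, the same Hamiltonian and the same Virasoro constraints $\la J,J\ra=\la J,I\ra=0$. Every classical solution of one model locally gives classical solutions of the other with the same $(y,\omega,J)$.}

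\section{Admissible warping factors}\label{sec:adm}

To use (B) we need an initial solution for the given $f$. We give two constructions. They use classes of backgrounds that are known in themselves, namely first-order (chiral) models \cite{LMZ} and plane-parallel waves \cite{HoS}.

\subsection{Solutions for an arbitrary algebra}

Take $S=D$ spectators $y^a$ and
$$E_0=\begin{pmatrix}0&\unit_D\\0&0\end{pmatrix},\qquad F=0,\qquad\chi=\tfrac12(\omega+\ln|f|).$$
The symmetric part of $E_0$ is invertible and $\Pi E_0=0$. Hence
\begin{equation}\label{neutral}
\cF=\sum_a dy^a\otimes\theta^a,\qquad\theta^a=\frac{e^{-\omega}}{f}\,r^a,\qquad
e^{-2\Phi}=2^D\big(|f|e^\omega\big)^{D-1}\Big|\frac{\det l}{\det r}\Big| .
\end{equation}
Put $\theta_a=fe^\omega e_a$ and $\partial_a=\partial/\partial y^a$. Then $\partial_a,\ \theta_a+dy^a$ is a frame of $V_+$, and $\theta_a,\ \partial_a-\theta^a$ is a frame of $V_-$. The pairings are constant, and the only nonzero ones in $V_+$ are $\la\partial_a,\theta_b+dy^b\ra=\delta_a^b$.

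All frame fields are divergence free. Indeed, $\mu$ does not depend on $y$, and $|f|e^\omega\mu=|\det l|$ is invariant under the fields $e_a$.

The $\partial_a$ commute with the whole frame. So the totally antisymmetric $c$ vanishes whenever one of its arguments is $\partial_a$. Every contraction over $V_+$ contains such an argument, and \eqref{Sc} follows.

For the same reason $[A_{\bar q},A_p]_+$ is orthogonal to all $\partial_a$. It is thus a combination of the $\partial_a$ with $y$-independent coefficients, and its divergence is zero. The endomorphism in the last term of \eqref{Ric} takes values in the span of the $\partial_a$ and annihilates that span, so its trace is zero. This proves \eqref{Ric}.

\subsection{Lorentzian solutions}\label{sec:lor}

Let $\cd_0$ be Abelian and $S\geq1$. Then $\tcg$ is nilpotent, so the algebra is of Type 1. Take $K\in\cg$ and a basis $K,T_2,\dots,T_D$ of $\cg$ with $T_j\in\cg_0$. Let $E_0$ be $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ on the pair $P_1,K$ and the unit matrix on the remaining generators.

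In coordinates $g=e^{\omega K}e^{z^jT_j}$ we have $W(K)=\partial_\omega$, so by Section \ref{sec:red} $W$ is the coordinate frame. Equation \eqref{Vf} gives
\begin{equation}\label{wave}
\cG=2\,du\,dy^1+\cG_\perp(u),\qquad\cB=\cB_\perp(u),\qquad du=\frac{e^{-\omega}}{f(\omega)}\,d\omega ,
\end{equation}
where $\perp$ refers to the coordinates $y^2,\dots,y^S,z^j$. The graph of $\cG_\perp+\cB_\perp$ is the image of the graph of the unit matrix under the isometry $O_f$. Hence $\cG_\perp$ is positive definite.

This is a plane wave in Rosen coordinates, with $du$ null and parallel. For $\Phi=\Phi(u)$ the only nontrivial equation among \eqref{bG}--\eqref{bP} is the $uu$ component of \eqref{bG}. With dots for $u$-derivatives,
$$R_{uu}=-\tfrac12\frac{d^2}{du^2}\ln\det\cG_\perp-\tfrac14\tr\big[(\cG_\perp^{-1}\dot\cG_\perp)^2\big],\qquad
H_{u\rho\sigma}H_u{}^{\rho\sigma}=-\tr\big[(\cG_\perp^{-1}\dot\cB_\perp)^2\big],$$
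and the equation reads
\begin{equation}\label{ode}
\frac{d^2}{du^2}\Big(2\Phi-\tfrac12\ln\det\cG_\perp\Big)=\tfrac14\tr\big[(\cG_\perp^{-1}\dot\cG_\perp)^2-(\cG_\perp^{-1}\dot\cB_\perp)^2\big].
\end{equation}
For any $f$ it is solved by two integrations. As $\det l=1$ in these coordinates, the dilaton has the form \eqref{dil} with $F=0$.

All plurals of this model exist. A one-form in $\hat V_+$ corresponds to a null vector of $V$ orthogonal to $P^1$ and $Z$. The vectors of $V$ orthogonal to $P^1$ and $Z$ form a positive definite subspace, so this vector is zero.

\medskip\noindent
\textbf{(D)} \emph{Let $f$ be any smooth nowhere vanishing function. For every algebra DD$^+$ with $Z^a=0$ there is a warped model with constant $E_0$ and signature $(D,D)$ that solves \eqref{bG}--\eqref{bP}. If $\cd_0$ is Abelian, there is also a Lorentzian one for every $S\geq1$, and all its Type 1 plurals exist and solve \eqref{bG}--\eqref{bP}.}

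\subsection{Rigidity for non-null $d\omega$}

In both constructions $d\omega$ is null. We now show that this cannot be avoided. Let $S\geq1$, let $E_0=E_0(y)$, and let $G$ be its symmetric part. Since $d\omega=e^\omega\cE(Z)$,
$$\cG^{\omega\omega}=e^{2\omega}\,G^{ab}Z_aZ_b .$$
We take the dilaton in the form used in \cite{PH}, with fixed $\hat d$ and an arbitrary function $\varphi$ on $\G$,
\begin{equation}\label{dilPH}
e^{-2\Phi}\sqrt{|\det\cG|}=e^{-2\hat d(y)-2\varphi(x)-\omega}\,|\det l| .
\end{equation}
Then $\Phi=\psi(x)+\Phi_0(y,x)$, where $\psi=\varphi-\frac S2\ln|f|$ and $\Phi_0$ involves neither $f$ nor $\varphi$.

Use analytic coordinates $x=(\omega,z)$ on $\G$, and suppose that $\cG^{\omega\omega}\neq0$ at $(y_0,x_0)$. The block of $\cG$ along $(y,z)$ is then nondegenerate. So $\cG_{\alpha j}\neq0$ at that point for some spectator index $\alpha$ and some index $j\neq\omega$. By \eqref{model}, this component is $f^{-n}$ times a function not involving $f$, with $n=1$ or $2$.

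In the $\alpha j$ component of \eqref{bG}, $f''$ occurs only in the term $-\frac12\cG^{\omega\omega}\partial_\omega^2\cG_{\alpha j}$ of the Ricci tensor. Its coefficient is $n\,\cG^{\omega\omega}\cG_{\alpha j}/(2f)\neq0$. Second derivatives of $\psi$ do not occur there, because $\partial_\alpha\psi=0$. The $\omega m$ components of \eqref{bG}, with $m$ running over the $D$ group coordinates, can be solved for $\partial_\omega\partial_m\psi$.

Along the line $y=y_0$, $z=z_0$ we thus obtain a closed system for $f$ and $\psi_m=\partial_m\psi$,
$$f''=\mathcal A(\omega,f,f',\psi_1,\dots,\psi_D),\qquad\psi_m'=\mathcal A_m(\omega,f,f',\psi_1,\dots,\psi_D).$$
The right-hand sides are analytic. Indeed, $r$, $l$ and $\pi$ are analytic, while $E_0$, $\hat d$ and their $y$-derivatives are constant along the line. Solutions of such a system are analytic and determined by their initial values.

\medskip\noindent
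\textbf{(E)} \emph{Fix the algebra, $E_0(y)$ and $\hat d(y)$, with $G^{ab}Z_aZ_b\neq0$ at $y_0$. If \eqref{model} and \eqref{dilPH} solve the SUGRA equations near $(y_0,x_0)$, then $f$ is real analytic near $\omega_0=\omega(x_0)$. It is determined there by the $D+2$ numbers $f(\omega_0)$, $f'(\omega_0)$, $\partial_m\varphi(x_0)$. For positive definite metrics the condition $G^{ab}Z_aZ_b\neq0$ always holds.}

\section{Examples of Jacobi--Lie T-plurality with new warping factors}\label{sec:ex}

Names of the algebras follow \cite{PH}, and $g=e^{x_1T_1}\cdots e^{x_DT_D}$.

\subsection{Four-dimensional models corresponding to $\{1|1\}$ and one spectator}

Here $\cg$ and $\tcg$ are Abelian, $Z=\frac12T^1$ and $\omega=\frac12x_1$. Section \ref{sec:lor} with $K=2T_1$ gives
\begin{equation}\label{ex1}
ds^2=\frac{2e^{-\omega}}{f(\omega)}\,dy\,d\omega+e^{-2\omega}(dx_2^2+dx_3^2),\qquad\big(fe^\omega\Phi'\big)'=-e^\omega f' .
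\end{equation}
The Brinkmann form of the metric is
$$ds^2=2\,du\,dv-e^{2\omega}ff'\,(z_3^2+z_4^2)\,du^2+dz_3^2+dz_4^2 .$$
So $f$ governs the curvature and is not an artefact of the coordinates. Every isotropic wave $2\,du\,dy+a(u)^2(dx_2^2+dx_3^2)$ with $a>0$ and $\dot a\neq0$ arises in this way, with $e^{-\omega}=a$ and $f=-\dot a$.

The plurals leave the first term of \eqref{ex1} unchanged. For $\{5;-1|1\}$, where $\omega=-\frac12x_1$, the plurality exchanges $T_j$ and $T^j$ for $j=2,3$ and gives
$$\hat\cF_\perp=e^{2\omega}\unit_2,\qquad\hat\Phi=\Phi+2\omega .$$
For $\{1|2\}$, where $\hat T^2=T^2-T_3$ and $\hat T^3=T^3+T_2$, it gives a background with torsion,
$$\hat\cF_\perp=\frac1{1+e^{4\omega}}\begin{pmatrix}e^{2\omega}&1\\-1&e^{2\omega}\end{pmatrix},\qquad
\hat\Phi=\Phi-\tfrac12\ln\big(1+e^{-4\omega}\big).$$
By (B), both solve the SUGRA equations for every $f$.

A simple solution of the dilaton equation in \eqref{ex1} is
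$$f=\beta+\gamma e^\omega,\qquad\Phi=-\tfrac12\ln|f| .$$
It has $\varphi=\omega+\mathrm{const}$ in \eqref{dilPH}, so its flux is constant. The two previously known factors are the cases $\gamma=0$ and $\beta=0$ of this family.

\subsection{Four-dimensional models corresponding to $\{5;b|1\}$ and one spectator}

New factors also occur for non-null $d\omega$. Let $T_1\circ T_j=-T_j$ for $j=2,3$, let $\tcg$ be Abelian, and let $Z=\frac b2T^1$. Choose $E_0=\diag(1,-b^2/4,1,1)$ and $f=e^{p\omega}$. With $t=e^{-\omega}$ and $q=1+2/b$, formula \eqref{model} gives
$$ds^2=-dt^2+t^{2p}dy^2+t^{2q}(dx_2^2+dx_3^2).$$
For $p^2+2q^2=1$ and $\Phi=\frac12(p+2q-1)\ln t$ this is the dilatonic Kasner solution \cite{Mu}. Hence every exponent $|p|\leq1$ occurs with constant flux. The choice $b=-6$, $f=e^{-\omega/3}$ gives a Ricci flat metric with vanishing dilaton. The plurality to $\{5;-\frac b{1+b}|1\}$ that exchanges $T_j$ and $T^j$ replaces $q$ by $-q$.

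\subsection{Five-dimensional models with non-Abelian reduced double}

Let $\cg=\R T_1\oplus\mathfrak e(2)$ with $T_2\circ T_3=T_4$ and $T_2\circ T_4=-T_3$. Let $\tcg$ be Abelian and $Z=T^1$. With one spectator and $E_0$ as in Section \ref{sec:lor} we get
$$ds^2=2\,du\,dy+a^2(dx_2^2+dx_3^2+dx_4^2),\qquad a=e^{-\omega}.$$
By \eqref{ode}, it is a solution if $2(fe^\omega\Phi')'=-3e^\omega f'$.

The decomposition $\hat\cg=\mathrm{span}(T_1,T^2,T^3,T^4)$, $\bar\cg=\mathrm{span}(T^1,T_2,T_3,T_4)$ is of Type 1. By (A), the plurality is non-Abelian T-duality with respect to $\mathfrak e(2)$. Thus $\hat\cF_\perp=(a^2\unit_3+\hat\pi)^{-1}$, where $\hat\pi=\partial_z\wedge\partial_\phi$ in cylindrical coordinates $(z,\varrho,\phi)$ on $\mathfrak e(2)^*$. We obtain
\begin{gather*}
d\hat s^2=2\,du\,dy+\frac{d\varrho^2}{a^2}+\frac{a^2(dz^2+\varrho^2d\phi^2)}{a^4+\varrho^2},\qquad
\hat\cB=\frac{\varrho^2}{a^4+\varrho^2}\,d\phi\wedge dz,\\
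\hat\Phi=\Phi-\tfrac12\ln\big(a^2(a^4+\varrho^2)\big).
\end{gather*}
By (B), these fields solve the SUGRA equations for every $f$.

\section{Conclusions}

The question raised in \cite{PH} has a negative answer: constants and $\gamma e^\omega$ are not the only suitable warping factors. Every smooth nowhere vanishing $f$ admits solutions of the SUGRA equations, and the plurality preserves them. The restrictions on $f$ that appear for non-null $d\omega$ come from the field equations of the initial model and not from the plurality.

The underlying fact is that the frame \eqref{W} removes the scale factor and turns $\omega$ into a spectator of the reduced double $\cd_0$. The warping factor is then part of the ordinary spectator dependence of a Poisson--Lie model. For $Z^a=0$ this also resolves the difficulty with the sigma model equations noted in \cite{FMS}.

Our equivalences are local, and we have not discussed zero modes of closed strings. Nor have we treated algebras with $Z^a\neq0$, or the transformation of dilatons more general than \eqref{dil}. It remains open which analytic factors occur for non-null $d\omega$ when $E_0(y)$ is allowed to vary.

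\section{Appendix -- Reduced doubles of low-dimensional algebras}

We go through Tables 1 and 2 of \cite{PH}. For $D=2$ the reduced double is a two-dimensional Lie algebra with a nondegenerate invariant form, so it is Abelian.

For $D=3$ the algebra $\tcg$ is Abelian or Heisenberg. By \eqref{Zid}, $Z$ is a nonzero central element of $\tcg$, so $\tcg_0$ is Abelian in both cases. Therefore $\cd_0$ is Abelian exactly when $\cg_0$ is. The possibilities are the following.

\begin{center}
\begin{tabular}{llll}
\hline\hline
Algebra & $Z$ proportional to & Basis of $\cg_0$ & $\cg_0$\\
\hline
$\{2|1\}$, $\{6_0;b|1\}$, $\{7_0;b|1\}$ & $T^3$ & $T_1,\ T_2$ & Abelian\\
$\{3|1\}$ & $T^3-T^2$ & $T_1,\ T_2+T_3$ & non-Abelian\\
all others & $T^1$ & $T_2,\ T_3$ & Abelian\\
\hline
\end{tabular}
\end{center}

For every tabulated algebra except $\{3|1\}$, statement (D) with $S=4-D$ thus gives four-dimensional Lorentzian solutions for arbitrary $f$. By (A), the pluralities among these algebras are $O(1,1)$ or $O(2,2)$ transformations.

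As a check, the flat $\{1|1\}$ model of \cite{PH} has $\Phi=0$ and the block $e^{H(t)-2\omega}\unit_2$ along $x_2,x_3$. Buscher duality in both directions gives the block $e^{2\omega-H(t)}\unit_2$ and $\hat\Phi=2\omega-H(t)$. With $\omega=-\frac12x_1$, this is the $\{5;-1|1\}$ model found there.

\end{document}
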